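# Formal loops in Artin stacks, bubbles and the determinantal anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennion associated with a derived stack $X$ its space $\mathcal L^d(X)$ of formal loops of dimension $d$. He proved that it is a Tate ind-pro-scheme for affine $X$, and reached schemes by descent. We determine exactly which derived Artin stacks have a representable loop space: $\mathcal L^d(X)$ is ind-geometric if and only if $\mathbb L_X$ has no cohomology in degrees $\geq d$. We also find the exact hypothesis in his symplectic theorem: the bubble space has a homogeneous $(n-d)$-shifted symplectic structure if and only if $\mathbb T_X\simeq\mathbb L_X[n]$. Finally, we compute the determinantal anomaly of $\mathcal L^d(X)$. For a smooth proper variety, it vanishes if and only if $\mathrm{ch}_{d+1}(\mathbb T_X)$ does.

## Introduction

### Context

The formal loop space of a scheme of finite type parametrises Laurent series with nilpotent polar part. Kapranov and Vasserot proved that it is an ind-scheme [KV1]. For a smooth target, they expressed its determinantal gerbe in terms of $\mathrm{ch}_2$ [KV2, KV4]. Derived loop spaces of affine schemes were then studied by Gaitsgory and Rozenblyum [GR1].

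In [H1, H2], Hennion replaced the punctured disc by the punctured formal neighbourhood of the origin in $\mathbb A^d$. He obtained three results.

- For $X$ affine of finite presentation, $\mathcal L^d(X)$ is an ind-pro-scheme with Tate cotangent complex. Étale descent extends the ind-pro-structure to Deligne–Mumford stacks with algebraisable diagonal, but gives no control on the transition maps.
- If $X$ is $n$-shifted symplectic, the bubble space $\mathfrak B^d(X)$ is an $(n-d)$-shifted symplectic Tate stack.
- The Tate structure defines a determinantal anomaly in $\mathrm H^2(\mathcal L^d(X),\mathcal O^\times)$. This class is not computed there.

Heleodoro has since developed a general theory of Tate prestacks [He]. Faonte, Hennion and Kapranov proved a local Riemann–Roch theorem for higher current Lie algebras [FHK]. The class $\mathrm{ch}_{d+1}$ also appears as the anomaly of the holomorphic $\sigma$-model in the work of Williams [Wi].

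### In this article

One would like $\mathcal L^d(X)$ to be representable for every Artin stack $X$. This is false, and a single inequality governs the failure.

Already the stack of arcs $\mathrm B(G[[t]])$ in $\mathrm BG$ has no smooth atlas. We therefore use *geometric* stacks, whose atlases are flat and formally smooth but may have infinite type. An *ind-geometric* stack is a filtered colimit of bounded geometric stacks along closed immersions. As in [GR1, CW], the colimit is tested on bounded cdga's.

**Theorem 1** (see Theorem 2.3.1 and Proposition 2.3.2). *Let $X$ be a derived Artin stack almost of finite presentation and let $d\geq1$. The following are equivalent:*

1. *$\mathrm H^i(\mathbb L_X)=0$ for all $i\geq d$;*
2. *$\mathcal L^d(X)$ is ind-geometric;*
3. *on bounded cdga's, $\mathcal L^d(X)$ is a filtered colimit of limits of geometric stacks.*

*In (2), one can use a sequence of square zero extensions starting from the classical stack of arcs. If $X$ is a Deligne–Mumford stack (resp. a scheme), each term is a cofiltered limit, along affine maps, of Deligne–Mumford stacks (resp. schemes) of finite type.*

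Condition (1) holds for all Artin $(d-1)$-stacks. Thus $\mathcal L^d(\mathrm BG)$ is ind-geometric for every algebraic group $G$ when $d\geq2$. On the other hand, if $\dim G>0$, then $\mathcal L^1(\mathrm BG)$ is not the realisation of any Artin ind-pro-stack. In particular it is not a Tate stack in the sense of [H1]. The theorem applies to all schemes of finite type, including those with non-perfect cotangent complex. We also prove étale descent with no algebraisability assumption (Proposition 1.1.4).

Our method does not use descent in $X$, since smooth descent fails for $d\geq2$. We thicken the stack of arcs one step at a time until its tangent complex agrees with that of the loop space. This adapts to stacks the deformation-theoretic approach to ind-schemes of [GR1].

Next we turn to bubbles. Call a form on $\mathfrak B^d(X)$ *homogeneous* if dilations of $\mathbb A^d$ rescale it as they rescale the residue pairing. The form constructed in [H1] is an integral against the residue, and has this property.

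**Theorem 2** (see Theorem 3.2.1). *Let $X$ be a derived Artin stack locally of finite presentation. Then $\mathfrak B^d(X)$ has a homogeneous $(n-d)$-shifted symplectic Tate structure if and only if there is an equivalence $\mathbb T_X\simeq\mathbb L_X[n]$.*

The equivalence need be neither closed nor antisymmetric. For instance, the bubble space of any algebraic group is $(-d)$-shifted symplectic, even in odd dimension.

The last result extends the formula of Kapranov and Vasserot to all $d$ and to stacks. It involves a residue map $\tau$ from closed $(d+1)$-forms on $X$ to functions on $\mathcal L^d(X)$.

**Theorem 3** (see Theorems 4.2.1 and 4.3.1). *Let $X$ be a derived Artin stack of finite presentation. Up to a universal sign, the determinantal anomaly of $\mathcal L^d(X)$ is $\exp\tau(\mathrm{ch}_{d+1}(\mathbb T_X))$. If it is trivial, then $\mathrm{ch}_{d+1}(\mathbb T_X)$ vanishes in Hodge cohomology. The converse holds for smooth proper varieties and for classifying stacks of reductive groups.*

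### Techniques and conventions

The base field $k$ has characteristic zero. Gradings are cohomological and cdga's are connective. A cdga or a module is *bounded* if it has finitely many non-zero cohomology groups. Stacks are étale hypersheaves, as in [TV1].

An Artin stack is *almost of finite presentation* if it is locally so, and if it and its iterated diagonals are quasi-compact. Its cotangent complex is then almost perfect. It is *of finite presentation* if this complex is moreover perfect. Except in Section 3, $X$ denotes a derived Artin stack almost of finite presentation.

We write $t=(t_1,\dots,t_d)$ and
$$V_A=\operatorname{Spec}A[[t]],\qquad U_A=V_A\smallsetminus\{t=0\},\qquad R_a=k[t]/(t_1^a,\dots,t_d^a).$$
Let $\Pi=\mathrm H^d_0(k[t])$ be the module of polar parts, and let $\beta=(t_1\cdots t_d)^{-1}\in\Pi$. Let $\Pi_a\subset\Pi$ be the submodule killed by all the $t_i^a$. Taking the coefficient of $\beta$ in a product identifies $\Pi_a$ with the dual of $R_a$.

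### Outline

After some preliminaries, Section 1 studies the deformation theory of arcs and loops. Sections 2, 3 and 4 prove Theorems 1, 2 and 3. Section 5 states what remains open.

## Preliminaries

### 0.1 Deformation theory

As in [GR2, Ch. 1], a prestack $F$ *has deformation theory* if it is nilcomplete, is infinitesimally cohesive, and has a pro-cotangent complex. For $x\in F(A)$ and a bounded $A$-module $M$, we then have a spectrum of derivations $T_xF(M)$, exact in $M$. For connective $M$, its underlying space is the fibre of $F(A\oplus M)\to F(A)$ at $x$.

This spectrum satisfies *base change*: if $M$ is a module over an $A$-algebra $A'$, we may replace $x$ by its image in $F(A')$. For a map $Z\to F$ and a complex $M$ on $Z$, we write $TF(M)$ for the corresponding global derivations.

Let $A$ be bounded and let $\bar A=\mathrm H^0(A)/I$ with $I$ nilpotent. The map $A\to\bar A$ is a finite composite of square zero extensions by shifts of discrete $\bar A$-modules. This gives the following dévissage.

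**(D)** *Let $F\to G$ be a map of prestacks with deformation theory which induces an equivalence on $T_x$, for some $x\in F(\bar A)$. Then it identifies the fibres at $x$ of $F(A)\to F(\bar A)$ and $G(A)\to G(\bar A)$.*

Following [H1], we set $F_{\mathrm{dR}}(A)=\operatorname{colim}_IF(\mathrm H^0(A)/I)$, where $I$ ranges over nilpotent ideals.

We will use the following result of [GR2, Ch. 1, §10]. Let $Z$ be a stack with deformation theory and a cotangent complex. Let $M$ be a connective complex on $Z$ and let $\delta\colon\mathbb L_Z\to M[1]$ be a map. These data functorially define a *square zero extension* $Z\to Z_\delta$, with three properties.

- The map is affine, and its base change to an affine scheme is a square zero extension by the pullback of $M$.
- The stack $Z_\delta$ has deformation theory.
- If $L$ has deformation theory, extending a map $Z\to L$ to $Z_\delta$ amounts to trivialising the image of $\delta$ in $TL(M[1])$.

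### 0.2 Geometric stacks

**Definition 0.2.1.** A map of cdga's is *weakly smooth* if it is flat and its cotangent complex is a projective module. *Geometric stacks* are defined by the recursion of [TV1, §1.3], with weakly smooth maps in place of smooth maps. Atlases are epimorphisms for the étale topology.

A geometric stack is *quasi-compact* if affine atlases exist at every step of the recursion, and *bounded* if it has a bounded affine atlas. A stack is *ind-geometric* if it is nilcomplete and, on bounded cdga's, is a filtered colimit of bounded quasi-compact geometric stacks along closed immersions.

Weakly smooth maps are stable under composition and base change, and the notion is étale local. The colimit of a sequence of smooth maps is weakly smooth. The basic theory of Artin stacks uses only flatness and infinitesimal lifting, and carries over. In particular, geometric stacks have deformation theory and a cotangent complex which is bounded above. The quotient of a weakly smooth groupoid in geometric stacks is geometric.

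**Lemma 0.2.2.** *If $Z$ is geometric, then so is $Z_\delta$. The same holds for the properties of being quasi-compact, Deligne–Mumford, or a scheme. If $Z$ and $M$ are bounded, so is $Z_\delta$.*

**Proof.** We use induction on the level of geometricity, the affine case being the usual construction. Let $S\to Z$ be an atlas. The complex $\mathbb L_{S/Z}$ is an iterated extension of projective modules placed in degrees $\geq0$. Hence $\operatorname{Ext}^2(\mathbb L_{S/Z},M|_S)=0$, and $\delta$ extends to $\mathbb L_S$. We get a square zero extension $S'$ of $S$, with a map to $Z_\delta$ such that $S'\times_{Z_\delta}Z\simeq S$.

Let $W'\to Z_\delta$ be a map from an affine scheme and put $W=W'\times_{Z_\delta}Z$. Then $S'\times_{Z_\delta}W'$ is a square zero extension of $S\times_ZW$, so it is geometric by induction. It is weakly smooth over $W'$, since flatness and projectivity can be tested after base change to $W$. Local sections over $W$ extend to $W'$ by infinitesimal lifting. Thus $S'$ is an atlas. The other assertions can be read on this atlas. ∎

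## 1 Formal loops

### 1.1 Arcs, loops and descent

**Definition 1.1.1** ([H1]). Set $\tilde J(A)=X(V_A)$ and $\tilde L(A)=\operatorname{Map}(U_A,X)$. Their stackifications are denoted by $J=\mathcal L^d_V(X)$ and $L=\mathcal L^d_U(X)$. The *formal loop space* $\mathcal L^d(X)$ is the stackification of
$$\tilde{\mathcal L}^d(X)=\tilde L\times_{\tilde L_{\mathrm{dR}}}\tilde J_{\mathrm{dR}}.$$
We also write $J_a=\operatorname{Map}(\operatorname{Spec}R_a,X)$ for the stacks of jets.

**Lemma 1.1.2.** *The functors sending a prestack $F$ to $F_{\mathrm{dR}}$ and to $A\mapsto F(A[[t]])$ preserve finite limits, local surjections and local equivalences.*

**Proof.** Finite limits are clear. A map is a local equivalence when it and all its iterated diagonals are local surjections, so it remains to treat local surjections.

An étale cover of $\mathrm H^0(A)/I$ lifts to an étale cover of $A$, which settles the first functor. Now let $A[[t]]\to B$ be an étale cover and put $A'=B\otimes_{A[[t]]}A$. This is an étale cover of $A$. By étaleness, $B\to A'$ lifts to a map of $A[[t]]$-algebras $B\to A'[[t]]$. This settles the second functor. ∎

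**Lemma 1.1.3.** *The stack $J$ is geometric and quasi-compact. If $X$ is Deligne–Mumford, the map $J\to X$ is affine.*

**Proof.** For an affine scheme $S$, the stack $\mathcal L^d_V(S)$ is the limit of the jet schemes of $S$, hence is affine. If $S'\to S$ is a smooth map of affine schemes, then $\mathcal L_V^d(S')\to\mathcal L_V^d(S)$ is the limit of a tower of smooth maps, hence is weakly smooth. By Lemma 1.1.2, $\mathcal L^d_V$ preserves finite limits and epimorphisms. Applying it to the nerve of an atlas of $X$ gives the first claim by induction.

If $S\to X$ is étale, then $J\times_XS\simeq\mathcal L^d_V(S)$, because $(A[[t]],(t))$ is a henselian pair. This gives the second claim. ∎

**Proposition 1.1.4.**

1. *The stack $L$ has deformation theory. For bounded $A$ and $f\colon U_A\to X$,*
$$T_fL(M)\simeq\mathbb R\mathrm{Hom}_{U_A}(f^*\mathbb L_X,M[[t]]).$$
*The same formula, with $V_A$, holds for $J$.*
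2. *The stack $\mathcal L^d(X)$ is the stackification of $L\times_{L_{\mathrm{dR}}}J_{\mathrm{dR}}$, and it is nilcomplete.*
3. *The functor $\mathcal L^d$ satisfies étale descent.*

**Proof.** (1) The prestack $\tilde L$ is a finite limit of functors $A\mapsto X(A[[t]][u^{-1}])$, where $u$ is a product of variables. The functors $A\mapsto A[[t]][u^{-1}]$ preserve truncations, nilpotent surjections and fibre products along them. So $\tilde L$ has deformation theory, with the stated tangent spectra.

On the small étale site of $A$, the presheaf $A'\mapsto(M\otimes_AA')[[t]][u^{-1}]$ is a filtered colimit of uniformly bounded sheaves, hence a sheaf. The tangent spectra of $\tilde L$ are therefore sheaves.

Stackification is left exact. It is computed on small étale sites, which are invariant under nilpotent surjections. Thus $L$ is infinitesimally cohesive, and has the same tangent spectra as $\tilde L$ at points of $\tilde L$. Every point of $L$ is locally of this form, which gives base change.

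The fibres of $\tilde L(A')\to\tilde L(\mathrm H^0A')$ are limits of towers of principal fibrations under tangent spectra. They are already sheaves, so stackification does not change them. Hence $L$ is nilcomplete. The argument for $J$ is the same.

(2) The first claim follows from Lemma 1.1.2. The second follows from (1), since the de Rham terms depend only on $\mathrm H^0(A)$.

(3) Let $X'\to X$ be an étale surjection, and let $\tilde J'$ be the prestack of arcs in $X'$. By the tangent formula and (D), the map $\tilde{\mathcal L}^d(X')\to\tilde{\mathcal L}^d(X)$ is a pullback of $\tilde J'_{\mathrm{dR}}\to\tilde J_{\mathrm{dR}}$. It is a local surjection by Lemma 1.1.2. As $\mathcal L^d$ preserves fibre products, descent follows. ∎

**Remark 1.1.5.** Let $d\geq2$ and $\dim G>0$. The tangent formula shows that $\mathrm{Lie}(G)\otimes\Pi$ provides points of $\mathcal L^d(\mathrm BG)$ over $k\oplus k[d-2]$ which are not locally trivial. So smooth descent fails for the atlas $\operatorname{Spec}k\to\mathrm BG$.

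### 1.2 Normal and tangent complexes

A point $\gamma\in J(A)$ induces jets $\gamma_a\colon\operatorname{Spec}(A\otimes R_a)\to X$. We define a tower of complexes $P_a$ on $J$ by
$$\gamma^*P_a=\gamma_a^*\mathbb L_X[d-1],\quad\text{viewed as an $A$-module.}$$

**Lemma 1.2.1.** *For bounded $A$ and $M$, there is a natural equivalence*
$$\operatorname{cofib}\big(T_\gamma J(M)\to T_\gamma L(M)\big)\simeq\operatorname{colim}_a\mathbb R\mathrm{Hom}_A(\gamma^*P_a,M).$$

**Proof.** Both sides are étale sheaves, so it suffices to build the equivalence naturally for $\gamma\colon V_A\to X$. The cofibre of $M[[t]]\to\mathbb R\Gamma(U_A,M[[t]])$ is
$$M[[t]]\otimes_{k[t]}\Pi[1-d]\simeq\operatorname{colim}_aM\otimes_k\Pi_a[1-d].$$
These modules are uniformly bounded and $\gamma^*\mathbb L_X$ is almost perfect. Hence $\mathbb R\mathrm{Hom}(\gamma^*\mathbb L_X,-)$ commutes with the colimit. Finally, $M\otimes_k\Pi_a=\operatorname{Hom}_k(R_a,M)$ is the $A\otimes R_a$-module coinduced from $M$. ∎

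We identify an ind-pro-perfect $A$-module $\operatorname{colim}_i\lim_jN_{ij}$ with the functor $M\mapsto\operatorname{colim}_i\lim_jN_{ij}\otimes_AM$. This identification is fully faithful, because $\mathrm{Pro}(\mathrm{Perf}A)$ is opposite to the category of $A$-modules. *Tate modules* form the smallest stable and idempotent complete subcategory containing the ind-perfect and the pro-perfect modules [H1].

**Proposition 1.2.2.** *For $F\in\mathrm{Perf}(U_A)$, the functor $\Phi_F(M)=\mathbb R\Gamma(U_A,F\otimes M[[t]])$ is a Tate $A$-module, compatibly with base change. If $X$ is of finite presentation, the tangent complex of $\mathcal L^d(X)$ at $f$ is the Tate module $\Phi_{f^*\mathbb T_X}$.*

**Proof.** Suppose that $F$ is the restriction of $G\in\mathrm{Perf}(V_A)$. We have a cofibre sequence
$$\lim_a\,(G\otimes_{k[t]}R_a)\longrightarrow\Phi_F\longrightarrow G\otimes_{k[t]}\Pi[1-d],$$
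whose left term is pro-perfect and whose right term is ind-perfect. Since $U_A$ is quasi-affine, every $F$ is a retract of such a restriction. Base change corresponds to restricting the functor to modules over an $A$-algebra. The last claim follows from Proposition 1.1.4, as $\mathcal L^d(X)\to L$ is formally étale. ∎

## 2 Representability

### 2.1 A criterion

Let $Y$ be a bounded quasi-compact geometric stack. Choose a semi-simplicial hypercover $S_\bullet\to Y$ by affine schemes $S_m=\operatorname{Spec}A_m$ which are weakly smooth over $Y$.

Let $\mathcal M$ be the category of pairs $(m,M)$, where $M$ is a bounded $A_m$-module. A morphism is a coface operator together with a compatible linear map. We consider functors $G$ from $\mathcal M$ to spectra which are exact in $M$.

A stack $Z$ under $Y$ with deformation theory defines such a functor $TZ$. A complex $Q$ on $Y$ defines
$$h^Q(m,M)=\mathbb R\mathrm{Hom}_{A_m}(Q|_{S_m},M).$$
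If $Q$ is bounded, Yoneda's lemma identifies maps $h^Q\to G$ with points of
$$G(Q):=\operatorname{Tot}_m\,G(m,Q|_{S_m}).\tag{1}$$

**Definition 2.1.1.** We call $G$ *pro-representable* if $G\simeq\operatorname{colim}_ah^{Q_a}$ for a tower $(Q_a)_{a\in\mathbb N}$ of bounded complexes which are uniformly bounded above. We call it *strict* if the $Q_a$ can be chosen connective, with surjective transition maps on $\mathrm H^0$.

Totalisation commutes with filtered colimits of uniformly coconnective spectra. So (1) shows that maps between pro-representable functors are the maps of the corresponding pro-objects. In particular, pro-representable functors are stable under cofibres and extensions. If $Q$ is bounded above, then $h^Q$ is pro-representable by the tower $\tau^{\geq-a}Q$.

**Proposition 2.1.2.** *Let $Y\to L$ be a map to any stack with deformation theory. Assume that $\operatorname{cofib}(TY\to TL)$ is strict. Then there is a sequence of square zero extensions $Y=Y_0\to Y_1\to\cdots$ of bounded quasi-compact geometric stacks over $L$ such that*
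$$\operatorname{colim}_rY_r\longrightarrow L\times_{L_{\mathrm{dR}}}Y_{\mathrm{dR}}$$
*is a local equivalence on bounded cdga's.*

**Proof.** We construct $Y_r\to L$ inductively, so that $C_r=\operatorname{cofib}(TY_r\to TL)$ is strict. Write $i\colon Y\to Y_r$ for the inclusion.

*One step.* Let $(Q_b)$ be a strict tower for $C_r$, and let $Q=Q_a$ be any of its terms. By (1), the map $\xi\colon h^Q\to C_r$ is a point of
$$C_r(Q)\simeq\operatorname{fib}\big(TY_r(Q[1])\to TL(Q[1])\big).$$
By base change along $i$, this is a map $\delta\colon\mathbb L_{Y_r}\to i_*Q[1]$ with a trivialisation of its image in $TL(i_*Q[1])$. It thus defines $Y_{r+1}=(Y_r)_\delta$ and a map $Y_{r+1}\to L$. The stack $Y_{r+1}$ is bounded, quasi-compact and geometric by Lemma 0.2.2.

Put $N=i^*\mathbb L_{Y_r/Y_{r+1}}[-1]$. We have a cofibre sequence
$$h^N\to C_r\to C_{r+1}.$$
The tautological trivialisation of $\delta$ in $TY_{r+1}$ lifts $\xi$ to a map $h^Q\to h^N$. Hence $h^Q\to C_{r+1}$ is null.

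The lift corresponds to the canonical map $N\to Q$ from the conormal complex to the ideal. By [L1, 7.4.3.1], $N$ is connective and this map is an isomorphism on $\mathrm H^0$.

After reindexing, $h^N\to C_r$ comes from a map of towers $Q_b\to\tau^{\geq-c(b)}N$, with $c(b)\geq1$. For large $b$, its composite with $N\to Q$ induces the transition map $\mathrm H^0Q_b\to\mathrm H^0Q_a$. So $\mathrm H^0Q_b\to\mathrm H^0N$ is onto.

The fibres $Q'_b$ of this map of towers pro-represent $C_{r+1}$. They are connective, and fit into exact sequences
$$\mathrm H^{-1}N\to\mathrm H^0Q'_b\to\ker(\mathrm H^0Q_b\to\mathrm H^0N)\to0.$$
The left terms are constant and the right terms have surjective transition maps. Therefore $C_{r+1}$ is strict.

*The choice of $a$.* Let $(Q^{(j)}_b)_b$ be the tower chosen for $C_j$. At step $r$, take $a$ so large that the finitely many maps
$$h^{Q^{(j)}_b}\to C_j\to C_r,\qquad j,b\leq r,$$
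factor through $h^{Q_a}$. They all become null in $C_{r+1}$. It follows that $\operatorname{colim}_rC_r=0$.

*Conclusion.* Let $F$ be the colimit of the $Y_r$ in prestacks on bounded cdga's. Each $Y\to Y_r$ is a nilpotent thickening, so $F_{\mathrm{dR}}\simeq Y_{\mathrm{dR}}$.

Let $y\in Y(\mathrm H^0(A)/I)$. Étale locally on $A$, it lifts to $S_0$. By base change and the vanishing of $\operatorname{colim}C_r$, the map $T_yF\to T_yL$ is then an equivalence. Apply (D) to all nilpotent ideals containing $I$ and pass to the colimit. We find that
$$F(A)\to L(A)\times_{L_{\mathrm{dR}}(A)}Y_{\mathrm{dR}}(A)$$
is an equivalence on the fibres over $y$. This proves the proposition. ∎

### 2.2 An obstruction

The next lemma says that infinitesimal automorphisms in an algebraic stack can be integrated. For $z\in Z(\bar k)$ and an augmented $\bar k$-algebra $B$, let $Z_z(B)$ be the fibre of $Z(B)\to Z(\bar k)$ at $z$. It is pointed by the constant family.

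**Lemma 2.2.1.** *Assume that, on bounded cdga's, $Z$ is a filtered colimit of limits of geometric stacks. Then for $i\geq1$, the map*
$$\pi_iZ_z(\bar k[[s]])\to\pi_iZ_z(\bar k[s]/s^2)$$
*is surjective.*

**Proof.** These rings are strictly henselian, so stackification does not change values on them. The property thus passes to filtered colimits, and we may assume that $Z$ is a limit of geometric stacks.

We first claim that $Z(\bar k[[s]])\simeq\lim_rZ(\bar k[s]/s^r)$. It is enough to treat geometric $Z$, and the case of a disjoint union of affine schemes is clear. Both sides preserve finite limits in $Z$. Both send an atlas to a surjection on $\pi_0$; for the right-hand side this follows from infinitesimal lifting. The claim follows by induction, using the nerve of an atlas.

The functor $Z_z$ is a formal moduli problem. It is therefore the Maurer–Cartan functor of a dg-Lie algebra $\mathfrak g$ [L2]. For $i\geq1$, the $i$-th homotopy group at zero of the Maurer–Cartan space of a nilpotent dg-Lie algebra is naturally its cohomology in degree $1-i$ [Be]. Hence
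$$\pi_iZ_z(\bar k[s]/s^r)\cong\mathrm H^{1-i}(\mathfrak g)\otimes(s)/(s^r).$$
The transition maps are surjective. We conclude by the claim and the Milnor exact sequence. ∎

### 2.3 The representability theorem

**Theorem 2.3.1.** *Conditions (1), (2) and (3) of Theorem 1 are equivalent. When they hold, $\mathcal L^d(X)$ is, on bounded cdga's, the colimit of a sequence of square zero extensions $Y_0\to Y_1\to\cdots$, where $Y_0$ is the classical truncation of $J$.*

**Proof.** Assume (1), and let $Y$ be the classical truncation of $J$. It is geometric and quasi-compact by Lemma 1.1.3, and $Y_{\mathrm{dR}}=J_{\mathrm{dR}}$.

Condition (1) says that $\mathbb L_X[d-1]$ is connective. Thus the $P_a$ are connective. Their transition maps are onto on $\mathrm H^0$, because $R_{a+1}\to R_a$ is onto.

The complex $N=\mathbb L_{Y/J}[-1]$ lies in degrees $\leq-1$. By Lemma 1.2.1, we have a cofibre sequence
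$$h^N\to\operatorname{cofib}(TY\to TL)\to\operatorname{colim}_ah^{P_a|_Y}.$$
The middle term is therefore pro-represented by the cofibre of a map of towers, from truncations of $N[-1]$ to truncations of the $P_a|_Y$. The terms of this cofibre are connective, and their $\mathrm H^0$ are quotients of the $\mathrm H^0(P_a|_Y)$. So it is strict. Propositions 2.1.2 and 1.1.4 now give (2), with the announced presentation.

Clearly (2) implies (3). Assume (3), and consider the constant loop at $x\in X(\bar k)$. The rings $\bar k$ and $\bar k[[s]]$ are reduced, so $\mathcal L^d(X)$ and $J$ have the same points over them. Lemma 2.2.1 then shows that
$$\pi_iT_xJ(\bar k)\to\pi_iT_xL(\bar k)$$
is onto for all $i\geq1$.

As a complex of vector spaces, $\mathbb R\Gamma(U_{\bar k},\mathcal O)$ is $\bar k[[t]]\oplus(\bar k\otimes\Pi)[1-d]$. Since the loop is constant, the cokernel of the map above is
$$\operatorname{Hom}_{\bar k}\big(\mathrm H^{i+d-1}(x^*\mathbb L_X),\bar k\otimes\Pi\big).$$
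Hence $x^*\mathbb L_X$ has no cohomology in degrees $\geq d$, for every $x$. Nakayama's lemma, applied to the top cohomology sheaf of $\mathbb L_X$, gives (1). ∎

**Proposition 2.3.2.** *Assume that $X$ is a Deligne–Mumford $1$-stack (resp. a scheme). Each $Y_r$ is a cofiltered limit, along affine maps, of uniformly bounded Deligne–Mumford stacks (resp. schemes) almost of finite presentation. The maps $Y_r\to Y_{r+1}$ come from maps of pro-objects.*

**Proof.** Let $W$ be a bounded Deligne–Mumford stack almost of finite presentation. Every quasi-coherent sheaf on $W$ is the union of its coherent subsheaves [LM, 15.4]. By induction on $m$, the category of complexes in degrees $[-m,0]$ is compactly generated by the coherent ones. Consequently, every algebra in these degrees is a filtered colimit of algebras of finite type in the same degrees. It thus suffices to find an affine map $u\colon Y_r\to W$ to such a stack.

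For $r=0$, we take the classical truncation of $X$ and use Lemma 1.1.3. Suppose that $u$ is given, and that $Y_{r+1}$ is defined by $\delta\colon\mathbb L_{Y_r}\to M[1]$. Since $\mathbb L_W$ is almost perfect, the induced map $\mathbb L_W\to u_*M[1]$ factors through $M'[1]$, for some bounded connective coherent complex $M'$ mapping to $u_*M$.

Let $W'$ be the corresponding square zero extension of $W$. Functoriality gives a map $Y_{r+1}\to W'$. Its restriction to $Y_r$ is affine, and a square zero extension of an affine scheme is affine. So this map is affine.

Finally, maps to a stack almost of finite presentation turn such uniformly bounded limits into colimits. This proves the last assertion. ∎

## 3 Bubble spaces

In this section, $X$ is a derived Artin stack locally of finite presentation.

### 3.1 Definition

For $p\geq a$, let $\mathfrak B_{a,p}(A)$ be the space of pairs formed by a jet $\gamma_p\in X(A\otimes R_p)$ and a map of $A\otimes R_p$-modules
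$$\gamma_p^*\mathbb L_X\to A\otimes\Pi_a[-d].$$
For affine $X$, this is the space of algebra maps from $\mathcal O_X$ to $A\otimes(R_p\oplus\Pi_a[-d])$. In general, it is the meaning we give to the stack of maps from the non-connective spectrum of $R_p\oplus\Pi_a[-d]$ used in [H1]. The *bubble space* is the Artin ind-pro-stack
$$\mathfrak B=\mathfrak B^d(X)=\operatorname{colim}_a\lim_p\mathfrak B_{a,p}.$$

Forms on it are taken in the sense of [H1]. An $m$-shifted closed $2$-form is a point of $\lim_a\operatorname{colim}_p\mathcal A^{2,\mathrm{cl}}(\mathfrak B_{a,p},m)$. It is *symplectic* if it induces an equivalence of Tate modules $\mathbb T_{\mathfrak B}\to\mathbb L_{\mathfrak B}[m]$.

The substitution $t\mapsto ct$, for $c\in k^\times$, acts on $\mathfrak B$. It multiplies the pairing between $R_a$ and $\Pi_a$ by $c^{-d}$. We call a form $\omega$ *homogeneous* if $c^*\omega\simeq c^{-d}\omega$ for all $c$.

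### 3.2 When is it symplectic?

**Theorem 3.2.1.** *The bubble space has a homogeneous $(n-d)$-shifted symplectic form if and only if $\mathbb T_X\simeq\mathbb L_X[n]$. In that case the form can be chosen exact.*

**Proof.** Put $m=n-d$ and suppose that an equivalence $\mathbb T_X\simeq\mathbb L_X[n]$ is given. The tangent complex of $J_a$ is $\gamma_a^*\mathbb T_X$. Since $\Pi_a$ is dual to $R_a$, we get
$$\mathbb L_{J_a}[m]\simeq\gamma_a^*\mathbb L_X\otimes_{R_a}\Pi_a[m]\simeq\gamma_a^*\mathbb T_X\otimes_{R_a}\Pi_a[-d].$$
Hence
$$\mathfrak B_{a,p}\simeq J_p\times_{J_a}T^*[m]J_a.$$
The inclusion $\Pi_a\subset\Pi_{a+1}$ corresponds to the codifferential of $J_{a+1}\to J_a$.

The Liouville forms of the $T^*[m]J_a$ are thus compatible with all the structure maps, as each is the image of the tautological section of $\mathbb L_{J_p}[m]$. They define a $1$-form $\lambda$ on $\mathfrak B$. The closed form $\omega=d_{\mathrm{dR}}\lambda$ is homogeneous.

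Write $\mathbb L_J$ for the ind-perfect module $\operatorname{colim}_a\mathbb L_{J_a}$, and $\mathbb T_J$ for its pro-perfect dual. On each pro-stack $\lim_p\mathfrak B_{a,p}$, we have a cofibre sequence
$$\mathbb L_J[m]\to\mathbb T_{\mathfrak B}\to\mathbb T_J.$$
In particular $\mathbb T_{\mathfrak B}$ is a Tate module.

As $\lambda$ is a section of $\mathbb L_J[m]$, the restriction of $\omega$ to the fibres of the projection to arcs is canonically null. So $\omega$ induces a map from this sequence to its shifted dual
$$\mathbb L_J[m]\to\mathbb L_{\mathfrak B}[m]\to\mathbb T_J.$$
On the term $\mathbb L_{J_a}[m]$, the left-hand map is computed on $T^*[m]J_a$. There it is the identity up to sign, by Calaque's theorem that $T^*[m]J_a\to J_a$ is a Lagrangian fibration [Ca]. The left-hand map is therefore an equivalence. The right-hand map is its transpose. Hence $\omega$ is symplectic.

Conversely, let $\omega$ be homogeneous and symplectic. Along the constant bubbles $X\to\mathfrak B$, the tangent complex is
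$$\mathbb T_X\otimes\big(k[[t]]\oplus\Pi[-d]\big).$$
Pairing the summands $\mathbb T_X\otimes1$ and $\mathbb T_X\otimes\beta[-d]$ gives a map $b\colon\mathbb T_X\to\mathbb L_X[n]$. We check that $b$ is an equivalence at each field-valued point $x$.

The substitution $t\mapsto2t$ acts on a monomial of total degree $j$ by $2^j$. The only monomial of $k[[t]]\oplus\Pi$ with degree $-d$ is $\beta$. By homogeneity, a class $v\in\mathrm H^*(\mathbb T_{X,x})\otimes1$ pairs to zero with every monomial summand except that of $\beta$.

These summands span a dense subspace. So $b(v)=0$ implies $\omega(v,-)=0$, and then $v=0$. Thus $b$ is injective on cohomology at $x$. Its source and target have the same finite total dimension, so it is bijective. ∎

## 4 The determinantal anomaly

### 4.1 Residues and transgression

Let $\mathrm{DR}$ be the Hodge-completed derived de Rham complex over $k$, with its Hodge filtration $F^\bullet$. Let $\mathrm{DR}_0(V_A)$ be the fibre of $\mathrm{DR}(V_A)\to\mathrm{DR}(U_A)$.

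The map $A[t]\to A[[t]]$ is an equivalence modulo $t$. So are the induced maps on exterior powers of cotangent complexes. They thus induce equivalences on cohomology with support in $\{t=0\}$. The Künneth formula gives
$$\mathrm{DR}_0(V_A)\simeq\mathrm{DR}(A)\,\widehat\otimes\,\big(\Pi\otimes_{k[t]}\Omega^\bullet_{k[t]}\big)[-d].$$
The coefficient of $\beta\,dt_1\cdots dt_d$ defines
$$\operatorname{res}\colon F^{p+d}\mathrm{DR}_0(V_A)\to F^p\mathrm{DR}(A)[-2d].$$
Composing with the boundary map, we get a residue $F^{d+1}\mathrm{DR}(U_A)\to F^1\mathrm{DR}(A)[1-2d]$, together with a trivialisation on forms coming from $V_A$.

For a pointed functor $G$, write $\widehat G$ for the fibre of $G\to G_{\mathrm{dR}}$. The functor $\mathrm{DR}$ inverts $A\to\mathrm H^0(A)/I$ for nilpotent $I$ [Go]. Hence $\widehat{F^1\mathrm{DR}}\simeq\widehat{\mathbb G}_a[-1]$.

The map $d\log\colon\mathbb G_m\to F^1\mathrm{DR}[1]$ therefore induces a map $\widehat{\mathbb G}_m\to\widehat{\mathbb G}_a$. It is given by a power series with differential $du/u$, so it is an equivalence. We call its inverse $\exp$.

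**Definition 4.1.1.** Let $\alpha\in\mathrm H^{2d+2}(X,F^{d+1}\mathrm{DR})$. A point of $\tilde{\mathcal L}^d(X)(A)$ consists of a map $f\colon U_A\to X$ and an extension to the disc modulo a nilpotent ideal. It thus defines a point $\operatorname{res}(f^*\alpha)$ of $\widehat{F^1\mathrm{DR}}(A)[3]\simeq\widehat{\mathbb G}_a(A)[2]$. The resulting class is the *transgression*
$$\tau(\alpha)\in\mathrm H^2(\mathcal L^d(X),\widehat{\mathbb G}_a).$$

Let $\mathbb K$ denote non-connective K-theory. We recall from [H1] that $\mathbb K(\mathrm{Tate}(A))\simeq\Sigma\mathbb K(A)$ and that $\mathrm K_{-1}$ vanishes étale locally. The determinant then sends a Tate module to a $\mathbb G_m$-gerbe. For $E\in\mathrm{Perf}(X)$, the Tate modules $\Phi_{f^*E}$ define a class
$$[\det\nolimits_E]\in\mathrm H^2(\mathcal L^d(X),\mathcal O^\times).$$
By Proposition 1.2.2, the class $[\det_{\mathbb T_X}]$ is the determinantal anomaly of [H1]. It is now defined for every Artin stack of finite presentation.

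### 4.2 A local Riemann–Roch formula

We use the multiplicative HKR theorem [TV2]. It identifies Hochschild homology, with its circle action, with $\bigoplus_p\Lambda^p\mathbb L[p]$, with the de Rham differential. It gives $\mathrm{HC}^-\simeq\prod_pF^p\mathrm{DR}[2p]$. We write $\mathrm{ch}_p$ for the components of the trace $\mathbb K\to\mathrm{HC}^-$.

**Theorem 4.2.1.** *For every $E\in\mathrm{Perf}(X)$,*
$$[\det\nolimits_E]=\exp\big(\pm\tau(\mathrm{ch}_{d+1}E)\big),$$
*where the sign depends only on $d$ and on conventions.*

**Proof.** *Step 1: the anomaly is a boundary.* Let $\mathrm{Perf}_0(V_A)$ be the category of perfect complexes supported at $t=0$. Let $\pi_*\colon\mathrm{Perf}_0(V_A)\to\mathrm{Perf}(A)$ be the direct image. The functor $G\mapsto\lim_aG\otimes_{k[t]}R_a$ defines a map of localisation sequences
$$\begin{array}{ccccc}\mathrm{Perf}_0(V_A)&\to&\mathrm{Perf}(V_A)&\to&\mathrm{Perf}(U_A)\\ \downarrow{\scriptstyle\pi_*}&&\downarrow&&\downarrow\\ \mathrm{Perf}(A)&\to&\mathrm{Pro}(\mathrm{Perf}A)&\to&\mathrm{Tate}(A)/\mathrm{Ind}(\mathrm{Perf}A).\end{array}$$
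The bottom row is the dual of the localisation statement proved in [H1, §1.1]. The right vertical functor is induced by $\Phi$, by the cofibre sequence in Proposition 1.2.2.

Ind- and pro-objects have trivial K-theory. The two resulting identifications $\mathbb K(\mathrm{Tate}(A))\simeq\Sigma\mathbb K(A)$ come from one cocartesian square, and so agree up to sign. Hence, up to sign, $\Phi$ induces the composite
$$\mathbb K(U_A)\xrightarrow{\ \partial\ }\Sigma\mathbb K(\mathrm{Perf}_0(V_A))\xrightarrow{\ \pi_*\ }\Sigma\mathbb K(A).$$

*Step 2: the direct image is the residue.* We have $\mathrm{Perf}_0(V_A)\simeq\mathrm{Perf}(A)\otimes\mathrm{Perf}_0(\mathbb A^d)$, and $\pi_*=\mathrm{id}\otimes\mathbb R\Gamma$. On Hochschild homology, $\pi_*$ is thus $\mathrm{id}\otimes\rho$ for a circle-equivariant map
$$\rho\colon\mathrm{HH}(\mathrm{Perf}_0(\mathbb A^d))=\bigoplus_p(\Pi\otimes_{k[t]}\Omega^p)[p-d]\longrightarrow k.$$
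We identify $\rho$ by a uniqueness argument, in the spirit of [FHK]. Homotopy classes of such maps are linear forms on $\mathrm{HC}_0$ of the source. This group is the sum of the cohomology groups of $\Pi\otimes_{k[t]}\Omega^\bullet$ in form degrees $d,d-2,\dots$.

That complex is the $d$-th tensor power of the one-variable complex
$$k[t^{\pm1}]/k[t]\longrightarrow\big(k[t^{\pm1}]/k[t]\big)\,dt.$$
Its cohomology is therefore the line spanned by $\beta\,dt_1\cdots dt_d$. So $\rho$ is a multiple of the residue.

The class of the skyscraper sheaf at the origin is the product of the boundaries of the units $t_i$. Its Chern character is thus $\pm\beta\,dt_1\cdots dt_d$, and $\rho$ sends it to $1$. Hence $\rho=\pm\operatorname{res}$. Naturally in $A$, we obtain
$$\mathrm{ch}_1\circ\pi_*\simeq\pm\operatorname{res}\circ\,\mathrm{ch}_{d+1}\quad\text{on }\mathbb K(\mathrm{Perf}_0(V_A)).\tag{2}$$

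*Step 3: $\mathrm{ch}_1$ recovers the determinant.* On smooth algebras, $F^1\mathrm{DR}[2]$ is a $1$-truncated sheaf. So on connective K-theory, $\mathrm{ch}_1$ factors through the sheafified $1$-truncation. This truncation is the graded determinant, with values in the stack $\mathrm{Pic}^{\mathbb Z}$ of graded line bundles. On $\mathbb G_m[1]$ the induced map is $d\log$.

Connective K-theory and $\mathrm{Pic}^{\mathbb Z}$ are, up to stackification, left Kan extended from smooth algebras [EHKSY, Appendix A]. The factorisation therefore holds on all cdga's.

By Step 1, a formal loop $f$ defines a point $\pi_*\partial[f^*E]$ of $\widehat{\Sigma\mathbb K}(A)$, because $f$ extends to the disc modulo a nilpotent ideal. The degree of a graded line bundle is insensitive to nilpotents. So the determinant of this point is a $\widehat{\mathbb G}_m$-gerbe, which lifts $[\det_E]$ up to sign.

The image of this gerbe under $d\log$ is $\mathrm{ch}_1\pi_*\partial[f^*E]$, taken in $\widehat{F^1\mathrm{DR}}[3]$. The trace commutes with boundary maps. By (2), this image is $\pm\tau(\mathrm{ch}_{d+1}E)$. Applying $\exp$ finishes the proof. ∎

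### 4.3 Non-vanishing

We now recover the Hodge class of a form from its transgression, using an explicit family of loops.

**Theorem 4.3.1.** *If $[\det_E]$ is trivial, then $\mathrm{ch}_{d+1}(E)=0$ in $\mathrm H^{d+1}(X,\Lambda^{d+1}\mathbb L_X)$. The converse holds if $X$ is a smooth proper variety, or if $X=\mathrm BG$ with $G$ reductive.*

**Proof.** Let $\bar\alpha$ be the Hodge class in question. By Theorem 4.2.1, the $1$-form underlying $d\log[\det_E]$ is
$$f\longmapsto\pm\operatorname{res}(f^*\bar\alpha)\in\mathbb L_A[2].$$
Assume that this class is trivial.

*A family of loops.* Put
$$C=k[\varepsilon_0,\dots,\varepsilon_d]/(\varepsilon_i^2),\qquad B'=k[s_1,\dots,s_d]/(s_i^2),\qquad B=B'\oplus B's_0,$$
where $B$ is the trivial square zero extension with $s_0$ in degree $1-d$. View $\beta$ as a class in $\mathrm H^{d-1}(\mathbb A^d\smallsetminus0,\mathcal O)$. The formulas
$$\varepsilon_0\mapsto s_0\beta,\qquad\varepsilon_i\mapsto s_it_i\quad(i\geq1)$$
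define a map $\operatorname{Spec}B\times(\mathbb A^d\smallsetminus0)\to\operatorname{Spec}C$, which is constant modulo the $s_i$. For any cdga $D$, a map $g\colon\operatorname{Spec}(D\otimes C)\to X$ thus gives a formal loop over $D\otimes B$, naturally in $(D,g)$.

Let $\ell\colon\mathbb L_B\to k[d-1]$ be the derivation $\partial/\partial s_0$ with values in $B'[d-1]$, followed by the coefficient of $s_1\cdots s_d$. Consider the composite of pullback, residue and $\ell$:
$$\Lambda^{d+1}\mathbb L_{D\otimes C}\to\mathbb L_{D\otimes B}[1-d]\to D\otimes\mathbb L_B[1-d]\to D.$$
By the Künneth formula, it is the projection to $D\otimes\Lambda^{d+1}\mathbb L_C$ followed by $\mathrm{id}\otimes\mu$, for a map $\mu\colon\Lambda^{d+1}\mathbb L_C\to k$.

The source of $\mu$ is connective, and its $\mathrm H^0$ is the line spanned by $d\varepsilon_0\cdots d\varepsilon_d$. So $\mu$ is determined by its value on that form. Contracting the pullback of the form with $\partial/\partial s_0$ at $s_0=0$ gives $\pm\beta\,d(s_1t_1)\cdots d(s_dt_d)$. Its residue is $\pm s_1\cdots s_d$, so the value is $\pm1$.

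Up to sign, the composite therefore evaluates a form on the $d+1$ tangent vectors $\partial/\partial\varepsilon_i$ at $\varepsilon=0$. Our assumption says that this evaluation of $g^*\bar\alpha$ is null, coherently in $(D,g)$.

*A natural retraction.* For a cdga $S$, let $D_S$ be the algebra of functions on $\operatorname{Map}(\operatorname{Spec}C,\operatorname{Spec}S)$. Let $e_S\colon\Lambda^{d+1}\mathbb L_S\to D_S$ be the evaluation just described. The group $\mathbb G_m^{d+1}\rtimes\mathfrak S_{d+1}$ acts on $C$, and hence on $D_S$. We claim that $e_S$ is an equivalence onto the sign-isotypic summand of the part of weight $(1,\dots,1)$.

Both sides commute with sifted colimits, so we may take $S=\operatorname{Sym}W$ for a vector space $W$. Then $D_S$ is the symmetric algebra on copies $W_I$ of $W$, indexed by the subsets $I\subset\{0,\dots,d\}$. Its part of weight $(1,\dots,1)$ is
$$S\otimes\bigoplus_{\mathcal P}\ \bigotimes_{I\in\mathcal P}W_I,$$
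where $\mathcal P$ ranges over the partitions of $\{0,\dots,d\}$. If a block has at least two elements, some transposition acts trivially on the corresponding summand. So only the partition into singletons contributes to the sign-isotypic part. It contributes $S\otimes\Lambda^{d+1}W$, which proves the claim.

Thus $e_S$ has a retraction natural in $S$. Taking the limit over all maps $\operatorname{Spec}S\to X$, we conclude that $\bar\alpha=0$.

*The converse.* By Theorem 4.2.1, it is enough to show that $\bar\alpha=0$ implies $\mathrm{ch}_{d+1}E=0$ in $\mathrm H^{2d+2}(X,F^{d+1}\mathrm{DR})$.

For a smooth proper variety, this group injects into de Rham cohomology. The class is of type $(d+1,d+1)$, so it vanishes as soon as its Hodge component does.

For $X=\mathrm BG$, the group $\mathrm H^q(X,\Lambda^p\mathbb L_X)$ vanishes unless $p=q$. The map to Hodge cohomology is then an isomorphism. ∎

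**Example 4.3.2.** For $\mathbb P^N$ with hyperplane class $h$, we have $\mathrm{ch}_{d+1}(\mathbb T)=(N+1)h^{d+1}/(d+1)!$. So $\mathcal L^d(\mathbb P^N)$ has a non-trivial anomaly if and only if $N>d$.

For $G$ connected, reductive and non-abelian, $\mathrm{ch}_{d+1}(\mathbb T_{\mathrm BG})$ is a non-zero multiple of the invariant polynomial $\operatorname{tr}(\operatorname{ad}x)^{d+1}$. So $\mathcal L^d(\mathrm BG)$ has a non-trivial anomaly if and only if $d$ is odd.

## 5 Perspectives

The negative part of Theorem 1 excludes every Artin ind-pro-presentation. Its positive part stops short of the notion of Tate stack of [H1] in two respects. First, the colimit is computed on bounded cdga's, which determine $\mathcal L^d(X)$ by nilcompleteness. Second, we write the stages $Y_r$ as limits of finite type stacks only when $X$ is Deligne–Mumford, and the terms of these limits are only almost of finite presentation.

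**Problem 1.** Under condition (1) of Theorem 1, can the $Y_r$ always be chosen to be limits of Artin stacks of finite presentation? We do not know this for $\mathcal L^2(\mathrm BG)$.

Theorems 4.2.1 and 4.3.1 place the anomaly between the closed form $\mathrm{ch}_{d+1}(\mathbb T_X)$ and its Hodge class. For $d=1$, the factorisation structure is what relates the anomaly to the closed form itself [KV4].

**Problem 2.** For $d\geq2$, do trivialisations of the closed form $\mathrm{ch}_{d+1}(\mathbb T_X)$ correspond to factorisable trivialisations of the anomaly over $\mathbb A^d$ which are equivariant under affine transformations?
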